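\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\title{Information-theoretically Secure Storage Codes\\ via Polynomial Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The traffic that repairs a distributed storage system can be overheard or forged. Shah, Rashmi, Ramchandran and Kumar showed that product-matrix codes can be protected from both attacks, for all $[n,k,d]$ at the minimum-bandwidth point and for all $d\geq 2k-2$ at the minimum-storage point. This paper gives a short, self-contained proof of their theorem. With the stored data written as a bivariate polynomial, secrecy follows from a division with remainder and one interpolation, which turn any message into a key that looks the same to the eavesdropper. The proof needs no entropy calculation, no count of the leaked symbols and no code shortening. It retains the message sizes, the field sizes, the efficient decoding and the on-demand error correction of the original.
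\end{abstract}

\section{Introduction}
Large storage systems lose nodes routinely, and they use erasure codes to survive these losses at low cost. A \emph{message} is spread over $n$ nodes so that any $k$ of them can \emph{reconstruct} it. In a regenerating code~\cite{dimakis}, a lost node can also be \emph{repaired} by a small download from any $d$ others. The two regimes of most interest are the minimum bandwidth regenerating (MBR) and the minimum storage regenerating (MSR) regimes.

Repair creates two hazards. A \emph{passive eavesdropper} who watches a repair may see more than the repaired node finally stores. An \emph{active adversary} who controls a helper may plant errors, which later repairs then spread. Shah, Rashmi, Ramchandran and Kumar~\cite{srrk} gave explicit codes that withstand both, based on the product-matrix construction~\cite{rsk}.

The laborious part of~\cite{srrk} is secrecy in the MSR regime. There one first recovers the random symbols from the message and the eavesdropper's data, working through eight blocks of the message matrix. One then exhibits enough linear dependencies in that data, and joins the two facts by an entropy calculation. This settles $d=2k-2$, and larger $d$ require a further shortening construction.

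This paper proves the same theorem by a different argument, which has two features:
\begin{itemize}
\item \emph{Secrecy by division:} We divide the stored polynomial by $P(x)P(y)$, where $P$ vanishes at the nodes whose repairs are watched. The remainder is a key. The quotient belongs to a smaller code of the same kind, where ordinary interpolation deals with the nodes that are only read.
\item \emph{One decoder:} A single identity reduces MSR reconstruction to MBR reconstruction, for all $d\geq 2k-2$ at once. The interpolation just mentioned is the error-free case of this decoder.
\end{itemize}

Section~\ref{sec:model} gives the model and the main theorem, and Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:frame} sets up the polynomials. Sections~\ref{sec:ambr} and~\ref{sec:embr} treat MBR codes under the two threats, and Sections~\ref{sec:amsr} and~\ref{sec:emsr} do the same for MSR codes. Section~\ref{sec:disc} concludes.

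\section{System Model, Our Approach, and Summary of the Results}\label{sec:model}

\subsection{Regenerating Codes Model}
Let $1\leq k\leq d\leq n-1$. Each of $n$ nodes holds $\alpha$ symbols of $\Fq$. The contents of any $k$ nodes must determine the $B$ message symbols. The exact content of any node must be recoverable from any $d$ other nodes, each sending $\beta$ symbols. Every such code obeys~\cite{dimakis}
\begin{equation}\label{eq:cut}
B\leq\sum_{i=0}^{k-1}\min(\alpha,(d-i)\beta).
\end{equation}
The MBR regime has $\alpha=d\beta$, and the MSR regime has $\alpha=(d-k+1)\beta$. The upper bounds quoted in this section serve only to certify optimality, and no proof below uses them.

\subsection{Security from Passive Eavesdroppers}
Let $0\leq m\leq\ell<k$. The eavesdropper picks a set $L$ of $\ell$ nodes and a subset $M\subseteq L$ of $m$ nodes. It reads the contents of $L$, and everything sent to the nodes of $M$ in any number of repairs.

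\begin{definition}[$\{\ell,m\}$-security]
A code with a randomized encoder is \emph{$\{\ell,m\}$-secure} if, for all such $L$ and $M$, the eavesdropper's data is independent of the message.
\end{definition}

The message size $B^*$ of an $\{\ell,m\}$-secure code satisfies~\cite{pawar},~\cite[Sec.~II]{srrk}
\begin{equation}\label{eq:pawar}
B^*\leq\sum_{i=\ell}^{k-1}\min(\alpha,(d-i)\beta).
\end{equation}
If $m\geq1$, and the message and the random symbols together form the $k\alpha$ input symbols of an MSR code, then moreover~\cite[Cor.~14]{rawat}
\begin{equation}\label{eq:rawat}
B^*\leq(k-\ell)(\alpha-\beta).
\end{equation}

\subsection{Security from Active Adversaries}
A node held by an active adversary may send arbitrary data.

\begin{definition}[On-demand security]
A code has \emph{on-demand security} if the following holds for every $p\geq0$, with an encoding that does not depend on $p$. Whenever at most $p$ of the contacted nodes are compromised, any $k+2p$ nodes suffice for reconstruction, and $\beta$ symbols from each of any $d+2p$ helpers suffice for exact repair.
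\end{definition}

A code that withstands $p$ compromised nodes, and contacts $\kappa$ nodes for reconstruction and $\Delta$ for repair, satisfies~\cite{pawar}
\begin{equation}\label{eq:active}
B\leq\sum_{i=2p}^{\kappa-1}\min(\alpha,(\Delta-i)\beta).
\end{equation}
For $\kappa=k+2p$ and $\Delta=d+2p$, the right side equals that of~\eqref{eq:cut}.

\subsection{Summary of the Results}
The four code constructions of~\cite{srrk} combine into the following statement.

\begin{thm}[Shah, Rashmi, Ramchandran and Kumar]\label{thm:main}
Let $1\leq k\leq d\leq n-1$, $0\leq m\leq\ell<k$ and $\beta\geq1$. In each of the following cases there is an explicit linear code that is $\{\ell,m\}$-secure and has on-demand security, with polynomial-time repair and reconstruction.
\begin{enumerate}
\item \emph{MBR:} $\alpha=d\beta$ and $B^*=\beta\sum_{i=\ell}^{k-1}(d-i)$, over any field with $q\geq n$.
\item \emph{MSR:} $d\geq2k-2$, $\alpha=(d-k+1)\beta$ and $B^*=(k-\ell)(\alpha-m\beta)$, over any field containing $n$ elements with distinct $(d-k+1)$-th powers. Any $q\geq n(d-k+1)$, and hence any $q\geq n^2$, will do.
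\end{enumerate}
For $\ell=0$ the encoder is deterministic and both codes meet~\eqref{eq:active} with equality for every $p$. The MBR code meets~\eqref{eq:pawar} for all $\{\ell,m\}$. The MSR code meets~\eqref{eq:pawar} for $m=0$ and~\eqref{eq:rawat} for $m=1$.
\end{thm}

The claims of equality follow by substituting the values of $B^*$. Running $\beta$ copies of a code with independent randomness multiplies $\alpha$ and $B^*$ by $\beta$, so \emph{we take $\beta=1$ from now on}. Part~1 is then proved by Theorems~\ref{thm:mbrrep}, \ref{thm:mbrrec} and~\ref{thm:mbrsec}, and Part~2 by Theorems~\ref{thm:msrrep}, \ref{thm:msrrec} and~\ref{thm:msrsec}.

\subsection{Our Approach}
The data to be stored will be an element $F$ of a vector space $\cC$. We split the coordinates of $\cC$ into message coordinates and key coordinates, and call the subspace $\cK$ spanned by the latter the space of \emph{keys}. A message $U$ is stored as $F=U+R$, where $R$ is uniform on $\cK$ and independent of $U$. Thus $B^*=\dim\cC-\dim\cK$, and a user who recovers $F$ simply reads off $U$. The eavesdropper sees a linear function $E(F)$. We use the familiar one-time-pad argument.

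\begin{lem}[Masking]\label{lem:mask}
If for every $F\in\cC$ there is a key $K\in\cK$ with $E(F-K)=0$, then $E(U+R)$ is independent of $U$.
\end{lem}
\begin{IEEEproof}
Fix a value of $U$ and a key $K$ with $E(U)=E(K)$. Then $E(U+R)=E(K+R)$, and $K+R$ is uniform on $\cK$. So $E(U+R)$ has the distribution of $E(R)$, whatever the value of $U$.
\end{IEEEproof}

\subsection{Example}
Take the MSR parameters $[n=7,k=3,d=4]$ and $\{\ell=2,m=1\}$, over $\mathbb{F}_{13}$. Label the nodes $0,\dots,6$. One message symbol $b$ and five random symbols form the polynomial
\[
F(x,y)=\bigl(r_1+r_2(x+y)+r_3xy\bigr)+x^2\bigl(r_4+r_5(x+y)+b\,xy\bigr).
\]
Node $i$ stores $F(i,y)$, and sends $F(i,f)$ to help repair node $f$. Suppose that the eavesdropper watches node $f$ and also reads node $e$. The polynomial
\[
(x-f)(y-f)\,(x^2-e^2)
\]
has the same form as $F$, with message symbol $1$, and it vanishes for $x=f$, for $y=f$ and for $x=e$. Adding multiples of it changes the message at will and leaves the eavesdropper's data unchanged. In general, the first two factors come from division and the last from interpolation.

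\section{Related Literature}\label{sec:lit}

\subsection{Codes for Distributed Storage}
The product-matrix codes are due to Rashmi, Shah and Kumar~\cite{rsk}. Kurihara and Kuwakado~\cite{kk} found a message matrix that covers all $d\geq2k-2$ without shortening, and Lin et al.~\cite{lin} gave another direct construction. Our MSR code is that of~\cite{kk}, with its five cases written as one formula. The description of product-matrix codes by symmetric polynomials is also known; see~\cite{duursma} and~\cite[Sec.~III-A]{patra}. The individual steps of our repair and reconstruction algorithms come from~\cite{rsk,srrk}. We reorder them so that the MSR decoder calls the MBR decoder.

\subsection{Secure Regenerating Codes}
Security under repair was introduced by Pawar, El Rouayheb and Ramchandran~\cite{pawar}. The closest works to this one are~\cite{srrk}, its conference version~\cite{globecom}, and~\cite{kk}, which obtains secure codes by applying the method of~\cite{globecom}. We place the random symbols as these papers do. With Vandermonde encoding matrices, our codes coincide with those of~\cite{srrk} in the MBR regime and for $d=2k-2$. For larger $d$ they have the same parameters as the shortened codes of~\cite{srrk}.

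The two-condition entropy criterion of~\cite{globecom} has become the usual way to prove secrecy in this area; see, e.g.,~\cite{rawat,elmahdy}. Precoding with a rank-metric code~\cite{rawat} avoids the choice of positions for the random symbols. However, it still needs the rank of the leaked data, and its field size is exponential in $k\alpha$, so it does not give Theorem~\ref{thm:main}. Huang, Parampalli and Xian~\cite{huang} showed that the size $(k-\ell)(\alpha-m)$ is optimal for every $m$ among linear MSR codes with $\beta=1$.

\subsection{Secret Sharing}
Proving privacy by adding a polynomial that vanishes at the corrupted parties is the standard argument for Shamir's scheme~\cite{shamir}. Its version for symmetric bivariate polynomials, with a multiple of $P(x)P(y)$, is well known in key distribution and verifiable secret sharing~\cite{blundo,cdn}. Our MBR secrecy proof is a form of that argument. What appears to be new is its use in the MSR regime, where the stored polynomial is not symmetric and the division removes the watched repairs by passing to a smaller MSR code.

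\section{The Polynomial Framework}\label{sec:frame}
Node $i$ is given a point $x_i\in\Fq$, and these points are distinct. In both regimes the data is a polynomial $F(x,y)$ of degree less than $\alpha$ in $y$, and
\[
\text{node $i$ stores } F(x_i,y),\qquad\text{helper $j$ sends } F(x_j,x_f)\text{ to repair node } f.
\]
We call $F(x_i,y)$ the \emph{row} of node $i$. Everything the eavesdropper can see is a function of
\[
E(F)=\bigl(F(x_i,y)\text{ for }i\in L;\ \ F(x,x_f)\text{ for }f\in M\bigr).
\]

Let $\cS(r,a)$ be the space of polynomials $\sum_{u,v\geq0}s_{uv}x^uy^v$ such that $s_{uv}=s_{vu}$, and
\[
s_{uv}=0\quad\text{unless}\quad\min(u,v)<r\ \text{ and }\ \max(u,v)<a.
\]
It is the zero space if $r\leq0$. Its coordinates are the $s_{uv}$ with $u\leq v$, so
\begin{equation}\label{eq:dim}
\dim\cS(r,a)=\sum_{u=0}^{r-1}(a-u)\qquad(0\leq r\leq a+1).
\end{equation}

We use one outside fact, \emph{Reed--Solomon decoding}~\cite{ms}: a univariate polynomial of degree less than $r$ can be computed in polynomial time from its values at $r+2p$ distinct points, if at most $p$ of the values are wrong.

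\begin{lem}[Division]\label{lem:div}
Let $P$ be a monic polynomial of degree $m$, and let $Q=P(x)P(y)$. Every $A\in\cS(r,a)$ can be written as
\[
A=QA'+A'',\qquad A'\in\cS(r-m,a-m),\quad A''\in\cS(m,a).
\]
\end{lem}
\begin{IEEEproof}
Write $x^u=P(x)g_u(x)+h_u(x)$ with $\deg h_u<m$. Here $g_u=0$ if $u<m$, and $\deg g_u=u-m$ otherwise. If $A=\sum s_{uv}x^uy^v$, then $A'=\sum s_{uv}\,g_u(x)g_v(y)$ lies in $\cS(r-m,a-m)$. The difference
\[
A''=A-QA'=\sum s_{uv}\bigl(h_u(x)\,y^v+P(x)g_u(x)\,h_v(y)\bigr)
\]
is symmetric and has degree less than $a$ in each variable. Each of its monomials has an exponent less than $m$.
\end{IEEEproof}

\section{MBR Codes Secure from Active Adversaries}\label{sec:ambr}

\subsection{Encoding}
Let $\alpha=d$ and $\cC=\cS(k,d)$. By~\eqref{eq:dim}, $\dim\cC$ equals the right side of~\eqref{eq:cut}.

\subsection{Algorithm for Secure Node Repair}
\begin{thm}[Secure node-repair]\label{thm:mbrrep}
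Node $f$ can be repaired from any $d+2p$ helpers, of which at most $p$ are compromised.
\end{thm}
\begin{IEEEproof}
The helpers send values of $F(x,x_f)$, which has degree less than $d$. Reed--Solomon decoding recovers it, and $F(x_f,y)=F(y,x_f)$.
\end{IEEEproof}

\subsection{Algorithm for Secure Data Reconstruction}
Reconstruction is the case $(r,a)=(k,d)$ of the next theorem.

\begin{thm}[Secure data-reconstruction]\label{thm:mbrrec}
Any $S\in\cS(r,a)$ can be computed from $r+2p$ of its rows, of which at most $p$ are wrong.
\end{thm}
\begin{IEEEproof}
Write $S=\sum_vS_v(x)y^v$. The rows give $r+2p$ values of each $S_v$, with at most $p$ errors. For $v\geq r$ we have $\deg S_v<r$, so Reed--Solomon decoding recovers $S_v$. By symmetry, this reveals all terms of degree at least $r$ in the other $S_v$. Subtract those terms and decode again.
\end{IEEEproof}

\section{MBR Codes for Security from Passive Eavesdroppers}\label{sec:embr}

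\subsection{Encoding}
Keep $\cC=\cS(k,d)$ and take $\cK=\cS(\ell,d)$. By~\eqref{eq:dim}, $B^*=\sum_{i=\ell}^{k-1}(d-i)$.

\subsection{Reconstruction, Repair and Security}
Theorems~\ref{thm:mbrrep} and~\ref{thm:mbrrec} hold for every $F\in\cC$, so only secrecy remains.

\begin{thm}[Information-theoretic security]\label{thm:mbrsec}
The MBR code is $\{\ell,m\}$-secure.
\end{thm}
\begin{IEEEproof}
Apply Lemma~\ref{lem:div} with $P(x)=\prod_{i\in L}(x-x_i)$ to write any $F\in\cC$ as $QF'+K$ with $K\in\cS(\ell,d)=\cK$. Since $E(QF')=0$, Lemma~\ref{lem:mask} applies.
\end{IEEEproof}

\section{MSR Codes Secure from Active Adversaries}\label{sec:amsr}

\subsection{Encoding}
Let $\alpha=d-k+1$, so that $d\geq2k-2$ reads $k-1\leq\alpha$. Choose the points so that the powers $x_i^\alpha$ are distinct. This is possible when $q\geq n\alpha$, because $x\mapsto x^\alpha$ takes each value at most $\alpha$ times. For $0\leq a\leq\alpha$ and $0\leq r\leq a+1$, put
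\[
\cV(r,a)=\bigl\{\,S+x^\alpha T\ :\ S\in\cS(r,a),\ T\in\cS(r-1,r-1)\,\bigr\}.
\]
The exponent is always $\alpha$, whatever the value of $a$. Since $S$ has degree less than $\alpha$ in $x$, the polynomial $S+x^\alpha T$ determines $S$ and $T$, and their coefficients $s_{uv},t_{uv}$ with $u\leq v$ serve as coordinates. The rows have degree less than $a$, and~\eqref{eq:dim} gives
\begin{equation}\label{eq:dimv}
\dim\cV(r,a)=\Bigl(ra-\tbinom r2\Bigr)+\tbinom r2=ra.
\end{equation}
The code is $\cC=\cV(k,\alpha)$. Its dimension $k\alpha$ equals the right side of~\eqref{eq:cut}.

\subsection{Algorithm for Secure Node Repair}
\begin{thm}[Secure node-repair]\label{thm:msrrep}
Node $f$ can be repaired from any $d+2p$ helpers, of which at most $p$ are compromised.
\end{thm}
\begin{IEEEproof}
The helpers send values of $S(x,x_f)+x^\alpha T(x,x_f)$, which has degree less than $\alpha+k-1=d$. Reed--Solomon decoding recovers it. Its lowest $\alpha$ coefficients give $S(x,x_f)$, and the others give $T(x,x_f)$. By symmetry, the lost row is $S(y,x_f)+x_f^\alpha T(y,x_f)$.
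\end{IEEEproof}

\subsection{Algorithm for Secure Data Reconstruction}
Reconstruction is the case $(r,a)=(k,\alpha)$ of the next theorem.

\begin{thm}[Secure data-reconstruction]\label{thm:msrrec}
Any $F=S+x^\alpha T\in\cV(r,a)$ can be computed from $r+2p$ of its rows, of which at most $p$ are wrong.
\end{thm}
\begin{IEEEproof}
Let $\rho_i(y)$ be the row received from node $i$. We have $F(x,y)-F(y,x)=(x^\alpha-y^\alpha)T(x,y)$, so
\[
\frac{\rho_i(x_j)-\rho_j(x_i)}{x_i^\alpha-x_j^\alpha}=T(x_i,x_j)
\]
whenever $i\neq j$ and both rows are correct. For each $i$, apply Reed--Solomon decoding to these $r-1+2p$ quotients, and output $0$ if it fails. If $\rho_i$ is correct, the output is $T(x_i,y)$, as this polynomial has degree less than $r-1$. Subtracting $x_i^\alpha$ times the output from $\rho_i$ then gives $S(x_i,y)$. We now hold $r+2p$ rows of each of $S$ and $T$, with at most $p$ wrong. Both lie in $\cS(r,a)$, so Theorem~\ref{thm:mbrrec} recovers them.
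\end{IEEEproof}

\begin{cor}[Interpolation]\label{cor:int}
Any $r$ polynomials in $y$ of degree less than $a$, assigned to any $r$ nodes, are the rows at those nodes of exactly one element of $\cV(r,a)$.
\end{cor}
\begin{IEEEproof}
The linear map from $\cV(r,a)$ to these $r$ rows is injective, by Theorem~\ref{thm:msrrec} with $p=0$. Its domain and its target both have dimension $ra$.
\end{IEEEproof}

\begin{remark}[Systematic form]
When $\ell=0$, Corollary~\ref{cor:int} lets the first $k$ nodes of the MSR code hold the message uncoded. In the MBR code, let each node store the values of its row at $x_1,\dots,x_d$. The $B$ values $F(x_i,x_j)$ with $i\leq k$ and $i\leq j\leq d$ determine the first $k$ rows, and hence $F$, so they can be taken as the message.
\end{remark}

\begin{remark}[Detection and erasures]
To detect up to $p$ errors in either code, contact $k+p$ nodes, or $d+p$ helpers, and check that the answers fit a single polynomial of the required form. Such a polynomial fits at least $k$, or $d$, honest answers and is therefore correct. Each erasure is handled by contacting one more node.
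\end{remark}

\section{MSR Codes for Security from Passive Eavesdroppers}\label{sec:emsr}

\subsection{Encoding}
Keep $\cC=\cV(k,\alpha)$ and take
\[
\cK=\cV(\ell,\alpha)+x^\alpha\,\cS(m,k-1).
\]
The first summand is spanned by $\ell\alpha$ of the coordinates of $\cC$, by~\eqref{eq:dimv}. The second adds the $m(k-\ell)$ coordinates $t_{uv}$ with $u<m$ and $\ell-1\leq v\leq k-2$. Hence
\[
B^*=k\alpha-\ell\alpha-m(k-\ell)=(k-\ell)(\alpha-m).
\]

\subsection{Reconstruction, Repair and Security}
Theorems~\ref{thm:msrrep} and~\ref{thm:msrrec} hold for every $F\in\cC$, so again only secrecy remains.

\begin{thm}[Information-theoretic security]\label{thm:msrsec}
The MSR code is $\{\ell,m\}$-secure.
\end{thm}
\begin{IEEEproof}
Let $F=S+x^\alpha T\in\cC$, and put $P(x)=\prod_{f\in M}(x-x_f)$ and $Q=P(x)P(y)$.

\emph{Divide.} Lemma~\ref{lem:div}, applied to $S$ and to $T$, gives
\[
F=QF'+F'',\qquad F'\in\cV(k-m,\alpha-m),\qquad F''\in\cS(m,\alpha)+x^\alpha\cS(m,k-1)\subseteq\cK.
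\]

\emph{Interpolate.} The rows of $F'$ have degree less than $\alpha-m$. By Corollary~\ref{cor:int}, some $W\in\cV(\ell-m,\alpha-m)$ has the same rows as $F'$ at the $\ell-m$ nodes of $L\setminus M$. Multiplication by $Q$ is symmetric in $x$ and $y$ and raises each exponent by at most $m$, so $QW\in\cV(\ell,\alpha)\subseteq\cK$.

Thus $K=F''+QW$ is a key, and
\[
F-K=P(x)\,P(y)\,(F'-W).
\]
The first factor vanishes at $x=x_f$ and the second at $y=x_f$, for $f\in M$. The third vanishes at $x=x_i$ for $i\in L\setminus M$. So $E(F-K)=0$, and Lemma~\ref{lem:mask} applies.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:disc}
The proof explains why the secure MSR message size is a product. Watching the repairs of a node removes one factor $(x-x_f)(y-x_f)$, which lowers both $k$ and $\alpha$ by one. Reading a node fixes one row, which lowers only $k$. After $m$ steps of the first kind and $\ell-m$ of the second, $k-\ell$ rows of length $\alpha-m$ remain hidden.

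The paper~\cite{srrk} also characterizes the regenerating codes that admit on-demand security. That separate result is not needed for Theorem~\ref{thm:main}, and we have not revisited it. Polynomials correspond to Vandermonde encoding matrices, and the appendix shows how the same proof reads for other matrices.

\appendix[Other Encoding Matrices]
Nothing in this appendix is needed for Theorem~\ref{thm:main}. Regard $S$ and $T$ as $\alpha\times\alpha$ coefficient matrices, with $T=0$ in the MBR regime. Replace $(1,x_i,\dots,x_i^{\alpha-1})$ by any column vector $\phi_i$, and the $x_i^\alpha$ by any distinct scalars $\lambda_i$. Node $i$ then stores $\phi_i^{\top}(S+\lambda_iT)$, and helps node $f$ by multiplying this by $\phi_f$. Call an integer $j$ \emph{good} if any $j$ of the $\phi_i$, cut to their first $j$ entries, are linearly independent. For Vandermonde and Cauchy matrices, every $j\leq\alpha$ is good.

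Repair and reconstruction use the points only through the fact that certain codes are MDS. They therefore carry over under the conditions on the encoding matrix given in~\cite{rsk}, for the MBR regime and for $d=2k-2$.

Secrecy in the MSR regime carries over if $m$, $\ell-1$ and $\ell$ are good. As $m$ is good, there is a projection $\Pi$ with kernel $\operatorname{span}\{\phi_f:f\in M\}$ onto the vectors whose first $m$ entries are zero. In Lemma~\ref{lem:div}, let $A'$ be the block of $A$ indexed by $u,v\geq m$, and replace $QA'$ by $\Pi^{\top}A\Pi$. This matrix depends only on $A'$, agrees with $A$ on that block, and annihilates $\phi_f$ for $f\in M$. The smaller code has the encoding vectors $\Pi\phi_i$, $i\in L\setminus M$, with their first $m$ entries deleted. By Schur complements, $\ell-m-1$ and $\ell-m$ are good for these vectors, which is all that Corollary~\ref{cor:int} uses. The rest of the proof of Theorem~\ref{thm:msrsec} is unchanged. In the MBR regime one takes $M=L$ and does not interpolate, so it suffices that $\ell$ be good.

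In both regimes,~\cite{srrk} adds to the conditions of~\cite{rsk} only that $\ell$ be good. In the MSR regime this is not enough for a general matrix. Take $k=3$, $d=4$, $\ell=2$, $m=0$, $\phi_i=(x_i,1)^{\top}$ and $\lambda_i=x_i^2$, with $x_1=0$. Nodes $1$ and $2$ together reveal $\phi_1^{\top}T\phi_2=x_2t_{01}+t_{11}$, which involves only message symbols. The Vandermonde codes of~\cite{srrk} are not affected.

\end{document}
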